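# The first-order theory of Dedekind cuts of ordered abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasiero and Mamino axiomatised the universal theory of the monoids of Dedekind cuts of ordered abelian groups. We axiomatise the full first-order theory and prove that it is decidable, answering three of their questions. We also classify these monoids up to elementary equivalence. The main tools are a relative quantifier elimination and a construction of ordered groups with a prescribed completion defect at every convex subgroup.

## 1. Introduction

All groups are abelian and all orders are linear. A *cut* of an ordered group $G$ is an initial segment, possibly empty or all of $G$. The cuts form a structure $\operatorname{Cut}(G)$ in the language $\mathcal L=(\le,0,+,{}^*)$. The order is inclusion, the zero is $G^{\le0}$, the sum is elementwise, and $X^*=\{-g:g\notin X\}$. (In [FM], $X^*$ is written $-X$.)

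A *dom* is an ordered commutative monoid with an order-reversing involution $^*$ such that $0^*\le0$, nothing lies strictly between $0^*$ and $0$, and
$$x\le y\iff x+y^*\le0^*.$$

### Previous results

The main theorem of Fornasiero and Mamino [FM, §5] says that the doms with $0^*<0$ are exactly the substructures of the structures $\operatorname{Cut}(G)$. It therefore axiomatises the *universal* theory of cuts. It also says that the doms with $0^*=0$ are the substructures of the natural doms $\widetilde G=G\sqcup\operatorname{Cut}(G)$. In [FM, §8] the authors note that the theory of all doms is undecidable, and ask:

1. Does the first-order theory of cuts have a nice, for example recursive, axiomatisation?
2. Is the universal theory of doms decidable?
3. Is the first-order theory of cuts decidable?

Jenei [Je] later represented doms, under the name of odd or even involutive $\mathrm{FL}_e$-chains, by direct systems of ordered groups. F.-V. and K. Kuhlmann [Ku] analysed the equations $X+Y=Z$ between cuts.

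The strongest relevant decidability theorem known to me is due to Gurevich [Gu]: the theory of ordered groups with quantifiers over elements and *convex subgroups* is decidable. Cluckers and Halupczok [CH], following Gurevich and Schmitt, give a relative quantifier elimination for ordered groups. Neither result allows quantification over arbitrary cuts. To my knowledge the three questions have remained open.

### New results

Let $T$ be the following $\mathcal L$-theory.

* **(T1)** The dom axioms, with $0^*<0$.
* **(T2)** If $x<y$, there is an invertible element $g$ of the monoid with $x<g\le y$.
* **(T3)** Every subset definable with parameters has a supremum.

**Theorem A.** *A sentence holds in $\operatorname{Cut}(G)$ for every ordered group $G$ if and only if it follows from $T$. The theory $T$ is decidable, and it is not finitely axiomatisable.*

This answers questions 1 and 3, and question 2 follows (Corollary 7.1). It also extends Gurevich's decidability theorem, because $G$ is the group of invertible cuts and convex subgroups correspond to idempotent cuts $\ge0$. Cuts are strictly more expressive than convex subgroups: they distinguish $\mathbb Q$ from $\mathbb R$.

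For an ordered group $B$, let $B^c$ be its Cauchy completion, so that $B^c=B$ if $B$ is trivial or discrete. The *defect* of $G$ at a convex subgroup $H$ is the unordered group
$$Q_H=(G/H)^c/(G/H).$$
The *spine* $\operatorname{Sp}(G)$ is the chain of all convex subgroups of $G$, with the following unary predicates: "$G/H$ is discrete" (has a least positive element), and "$Q_H\models\chi$" for each sentence $\chi$ of group theory.

**Theorem B.** *From an $\mathcal L$-sentence $\varphi$ one can compute a spine sentence $\theta$ such that, for all $G$, $\operatorname{Cut}(G)\models\varphi$ if and only if $\operatorname{Sp}(G)\models\theta$. Moreover,*
$$\operatorname{Cut}(G)\equiv\operatorname{Cut}(G')\iff\operatorname{Sp}(G)\equiv\operatorname{Sp}(G').$$

To deduce Theorem A we must know which spines occur. A point $\nu$ of a chain is a *jump* if it has an immediate successor $\nu^+$. A nonmaximal point $\alpha$ is a *right limit* of a set $X$ if $(\alpha,\gamma)$ meets $X$ for every $\gamma>\alpha$.

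Consider a chain $C$ with greatest element $\infty$, a subset $D$ of "discrete" points, and groups $(Q_\alpha)_{\alpha\in C}$. Write $Q[p]$ for the elements of $Q$ killed by the prime $p$. We shall see that every spine satisfies the following conditions.

* **(A1)** If $\alpha<\gamma$, then $[\alpha,\gamma)$ contains a jump.
* **(A2)** The points of $D$ are jumps, and $Q_\alpha=0$ for $\alpha\in D\cup\{\infty\}$.
* **(A3)$_p$** If $pQ_\alpha\ne Q_\alpha$, then $\alpha$ is a right limit of $D\cup\{\beta:Q_\beta[p]\ne0\}$.

Put $\mathfrak c=2^{\aleph_0}$. Call a chain *tame* if every subset has a supremum, its size is at most $\mathfrak c$, and it has no strictly decreasing sequence of length $\omega_1$.

**Theorem C.** *Let $C$ be tame. Let each $Q_\alpha$ be a cotorsion group of size at most $\mathfrak c$ that is $p$-divisible for all but finitely many $p$. Assume (A1), (A2) and all (A3)$_p$. Then there are an ordered group $G$ and an isomorphism $\alpha\mapsto H_\alpha$ from $C$ onto its chain of convex subgroups such that $Q_{H_\alpha}\cong Q_\alpha$ for all $\alpha$, and $G/H_\alpha$ is discrete exactly when $\alpha\in D$.*

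### Standard facts used

**(F1)** [F63; FM] The *invariance group* of a cut $X$ is the convex subgroup $\{g:g+X=X\}$. The cuts of $B$ with trivial invariance group are the sets $\{b:b\le e\}$ and $\{b:b<e\}$ with $e\in B^c$. A densely ordered $B$ is dense in $B^c$. If $K\ne0$ is a convex subgroup, then $B\to B/K$ extends to an order-preserving homomorphism on $B^c$ whose kernel is the convex hull of $K$.

**(F2)** [F70; Pr] A group $Q$ is *cotorsion* if $\operatorname{Ext}(F,Q)=0$ for all torsion-free $F$. In that case a homomorphism $A\to Q$ extends to $A'\supseteq A$ whenever $A'/A$ is torsion-free. Divisible groups and $\aleph_1$-saturated groups are cotorsion. A divisible subgroup has a complement containing any given subgroup that meets it trivially.

**(F3)** (Baur–Monk; see [Pr, Ch. 2].) In the theory of modules over a ring, every formula is equivalent to a Boolean combination of positive primitive (pp) formulas and sentences $[\phi:\psi]\ge k$, where $\psi\le\phi$ are pp-definable subgroups. We do not distinguish between infinite indices or dimensions.

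**(F4)** (Szmielew [Sz].) The theory of abelian groups is decidable. Each sentence about a group $Q$ is equivalent to a Boolean combination of sentences $nQ=0$ and lower bounds on the $\mathbb F_p$-dimensions of $p^kQ/p^{k+1}Q$, $(p^kQ)[p]$ and $(p^kQ)[p]/(p^{k+1}Q)[p]$.

**(F5)** The first-order theory of chains with unary predicates is decidable. This follows from the decidability of the monadic theory of countable chains [Ra].

## 2. Cut systems

We replace cuts by a direct system of groups, as in [FM] and [Je], and isolate the properties forced by (T3). A *$\mathbb Z$-group* is an ordered group $R$ with least positive element $1$ such that $R=nR+\mathbb Z1$ for all $n\ge1$.

A *cut system* consists of a chain $C$ with endpoints $0$ and $\infty$, ordered groups $B_\alpha\le E_\alpha$ for $\alpha\in C$, and a direct system of order-preserving homomorphisms $\pi_\beta:E_\alpha\to E_\beta$ for $\alpha\le\beta$. For a jump $\nu$ put $R_\nu=\ker(E_\nu\to E_{\nu^+})$. We require:

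* **(S1)** $E_\infty=0$. If $\alpha<\beta$, then $\pi_\beta E_\alpha=\pi_\beta B_\alpha=B_\beta$, and $\pi_\beta$ is not injective on $B_\alpha$.
* **(S2)** For $0\ne x\in E_\alpha$ there is a jump $\nu\ge\alpha$ with $0\ne\pi_\nu x\in R_\nu$.
* **(S3)** For each jump $\nu$, either $R_\nu$ is a $\mathbb Z$-group and $E_\nu=B_\nu$ (we then call $\nu$ *discrete*), or $R_\nu$ is divisible and $R_\nu\cap B_\nu$ is dense in it.
* **(S4)** For $n\ge1$ and $x\in E_\alpha\setminus nB_\alpha$ there is a largest $\sigma\ge\alpha$ with $\pi_\sigma x\notin nB_\sigma$. If $\sigma$ is not discrete, then $\pi_\sigma x\in nE_\sigma$.

We regard a cut system as a relational structure with two sorts, $C$ and $\bigsqcup E_\alpha$. Cut systems then form a recursively axiomatised class. We write $\ell(x)=\alpha$ if $x\in E_\alpha$, and call $\alpha$ the *level* of $x$. The *spine* of the system is $C$ with the predicates "$\alpha$ is discrete" and "$Q_\alpha\models\chi$", where $Q_\alpha=E_\alpha/B_\alpha$.

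Clearly $\operatorname{Cut}(G)\models T$, and its invertible elements are the cuts $G^{\le g}$.

**Lemma 2.1.** *Let $M\models T$ and let $G$ be its group of invertible elements. Then $x\mapsto\{g\in G:g\le x\}$ embeds $M$ in $\operatorname{Cut}(G)$. The image consists of the cuts definable in $M$.*

*Proof.* By (T2) the map is an order embedding. By (T1), $y\le x^*$ is equivalent to $x+y<0$. Hence $g\le x^*$ if and only if $x<-g$, so the map preserves $^*$.

For sums, one inclusion is clear. Conversely, suppose $g\le x+y$. Then $(y-g)^*<x$, so some $h\in G$ satisfies $(y-g)^*<h\le x$. This gives $g-h\le y$, as required.

Finally, let $X$ be a definable cut of $G$, with supremum $s$ in $M$. If $g\notin X$, then its predecessor $g+0^*$ bounds $X$, so $g>s$. Thus $s$ maps to $X$. ∎

**Proposition 2.2.** *Each $M\models T$ has an associated cut system $\mathcal S(M)$, and each of $M$ and $\mathcal S(M)$ is uniformly interpretable in the other. Definable subsets of the spine of $\mathcal S(M)$ have suprema and infima. The spine of $\mathcal S(\operatorname{Cut}(G))$ is $\operatorname{Sp}(G)$.*

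*Proof.* Identify $M$ with its image in $\operatorname{Cut}(G)$. Let $C$ be the chain of $M$-definable convex subgroups $\alpha$ of $G$, coded by the cuts $\alpha+G^{\le0}\in M$. It is closed under unions and intersections of nonempty definable families. Put
$$B_\alpha=G/\alpha,\qquad E_\alpha=\{e\in B_\alpha^c:\{g:g+\alpha\le e\}\in M\}.$$
The cuts of $e+e'$ and $-e$ are uniformly definable from those of $e$ and $e'$. So $E_\alpha$ is a group, and the system, with the maps from (F1), is interpretable in $M$. It satisfies (S1).

Conversely, the invariance group of a cut in $M$ belongs to $C$. By (F1), the members of $M$ are therefore the sets $\{g\in B_0:\pi_\alpha g\le e\}$ and $\{g\in B_0:\pi_\alpha g<e\}$ with $e\in E_\alpha$. This interprets $M$ in the system.

For (S2), choose $g\in G$ with $|x|\le g+\alpha\le2|x|$. Let $\nu$ be the union of the members of $C$ omitting $g$. Its successor is the intersection of the members containing $g$, and $\nu$ is as required.

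For (S3) and (S4), we first consider $y\in E_\sigma$ such that $\pi_\beta y\in nB_\beta$ for all $\beta>\sigma$. The definable cut $X=\{b\in B_\sigma:nb\le y\}$ has invariance group $\beta/\sigma$ for some $\beta\in C$. If $\beta>\sigma$, there are $b\in B_\sigma$ and $0<k\in\beta/\sigma$ with $|y-nb|<k$. Then $b-k\in X$ and $b+k\notin X$, a contradiction. So the invariance group is trivial. If $B_\sigma$ is dense, $X$ is determined by some $e\in E_\sigma$, and density gives $ne=y$. If $B_\sigma$ is discrete, $X$ has a maximum $b$, and $0\le y-nb<n\cdot1$.

Applied to $y\in R_\sigma$, this proves (S3). For (S4), let $\sigma$ be the union of the $\beta\ge\alpha$ with $\pi_\beta x\notin nB_\beta$. Then $\pi_\sigma x\notin nB_\sigma$. This is clear if $\sigma=\alpha$. Otherwise it follows by lifting $\pi_\beta x$ to $G$ for one such $\beta>\alpha$, since $\sigma+nG$ is the union of the groups $\beta+nG$. Now apply the previous paragraph to $y=\pi_\sigma x$.

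In $\operatorname{Cut}(G)$ all cuts and convex subgroups are definable, which gives the last assertion. ∎

**Lemma 2.3.** *The spine of a cut system satisfies (A1), (A2) and all (A3)$_p$.*

*Proof.* Conditions (A1) and (A2) follow from (S1)–(S3). Suppose that $\alpha<\gamma$, that $\alpha$ is not discrete, and that every $\beta\in(\alpha,\gamma)$ is nondiscrete with $Q_\beta[p]=0$. By (S1), each class in $Q_\alpha$ has a representative $x$ with $\pi_\gamma x=0$. If $x\notin pB_\alpha$, then (S4) gives $\sigma\in[\alpha,\gamma)$ with $\pi_\sigma x\in pE_\sigma\setminus pB_\sigma$. If $\sigma>\alpha$, then $\pi_\sigma x\in B_\sigma$, so $Q_\sigma[p]\ne0$, a contradiction. Hence $x\in pE_\alpha$ in all cases. ∎

## 3. Finitely many levels, without the order

A *pair* is a torsion-free group $N$ with a subgroup $N'$. The theory of pairs was studied by Kozlov and Kokorin [KK]. We prove what we need directly.

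**Lemma 3.1.**

1. *Each pp-formula is equivalent in all pairs to a conjunction of conditions $t=0$ and $t\in n(mN+N')$, with $t$ an integer linear form, $n\ge1$ and $m\ge0$.*
2. *Let $\psi\le\phi$ be pp-subgroups of $N^k$, given by fixed formulas. In pairs with $N'\ne0$, the index $[\phi:\psi]$ is either always infinite, or is given by a fixed finite product of pp-indices of $N/N'$ and indices $[N':N'\cap pN]$ with $p$ prime.*

*Proof.* (1) A pp-formula says that a tuple $\bar t$ of $d$ linear forms lies in $L_1N+L_2N'$, where $L_1,L_2\le\mathbb Z^d$. Since $N'\le N$, we may assume $L_1\le L_2$. By the elementary divisor theorem, $L_2$ has a basis $(u_i)$ such that suitable multiples $m_iu_i$ generate $L_1$. The condition becomes $\bar t\in\sum u_i(m_iN+N')$. Extend $(u_i)$ to a basis of $\mathbb Q^d$, take coordinates in $(\mathbb Q\otimes N)^d$, and clear denominators.

(2) Filtering by coordinates reduces to the case of subgroups of $N$. By (1), a pp-subgroup of $N$ is either identically zero or is defined by conditions $hx\in n(mN+N')$ with $\gcd(h,n)=1$. In the latter case it contains $dN'$ for a fixed $d\ge1$. In the pair $(\mathbb Z,\mathbb Z)$, such a condition defines $n\mathbb Z$. This has two consequences.

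(a) If $\phi\supseteq N'$ in all pairs, then every $n$ is $1$. So $\phi$ is the preimage of a pp-subgroup of $N/N'$.

(b) If $pN'\subseteq\phi\subseteq N'$ in all pairs, then every $n$ is $1$ or $p$. So either $\phi=N'$ always, or $\phi\subseteq N'\cap pN$ always. In the second case $\phi=p\{z:pz\in\phi\}$, and the subgroup in braces is of type (a).

Thus the assertion holds when both subgroups are of type (a), or both are of type (b). In general,
$$[\phi:\psi]=[\phi+N':\psi+N']\,[\phi\cap N':\psi\cap N'],$$
so we may assume $\phi\le N'$. If $\psi$ is identically zero, the index is always $1$ or always infinite. Otherwise $dN'\le\psi$ for some $d$, and we use induction on $d$. For a prime $p\mid d$,
$$[\phi:\psi]=[\phi+pN':\psi+pN']\,[\phi\cap pN':\psi\cap pN'].$$
The first factor is covered by (b). In the second, dividing both groups by $p$ replaces $d$ by $d/p$. ∎

Fix $r$. Given $\alpha_0<\dots<\alpha_r=\infty$ in a cut system, abbreviate $E_{\alpha_j},B_{\alpha_j}$ to $E_j,B_j$. Let $\mathbf A(\bar\alpha)$ be the many-sorted structure consisting of these groups and the maps between them, without the orders.

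**Proposition 3.2.** *Each formula of $\mathbf A(\bar\alpha)$ is equivalent, uniformly in the system and in $\bar\alpha$, to a Boolean combination of spine formulas in $\bar\alpha$ and conditions $t=0$ and $t\in n(mE_j+B_j)$, with $t$ a term of sort $E_j$.*

*Proof.* The diagram $B_0\to E_0\to B_1\to\cdots\to E_r$ is a module over a triangular matrix ring over $\mathbb Z$. By (F3), it suffices to treat pp-formulas and pp-indices.

For $j<r$ put $N_j=\ker(E_j\to E_{j+1})$ and $N'_j=N_j\cap B_j$. By (S1), $N'_j\ne0$ and $N_j/N'_j\cong Q_{\alpha_j}$. For a pair $(N,N')$, let $(N,N')^{[j]}$ be the diagram with $(N',N')$ in positions below $j$, with $(N,N')$ in position $j$, and with zero above.

Pass temporarily to an $\aleph_1$-saturated elementary extension. By (F2), the map $\pi:B_j\to B_{j+1}$ has a section $s_j$. Then $1-s_j\pi$ retracts $(E_j,B_j)$ onto $(N_j,N'_j)$. The maps $\pi$ and these retractions give homomorphisms
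$$\mathbf A(\bar\alpha)\longrightarrow\bigoplus_{j<r}(E_j,B_j)^{[j]}\longrightarrow\bigoplus_{j<r}(N_j,N'_j)^{[j]}.$$
The composite is an isomorphism, because $E_j=N_j\oplus s_jB_{j+1}$ and $B_j=N'_j\oplus s_jB_{j+1}$. We draw two conclusions, both of which descend to the original system.

First, a tuple satisfies a pp-formula if and only if its image in each $(E_j,B_j)^{[j]}$ does. Lemma 3.1(1) then gives the required form.

Second, each pp-index is a product of pp-indices of the pairs $(N_j,N'_j)$. By Lemma 3.1(2), it remains to express lower bounds on $[N':N'\cap pN]$ in the spine, where $(N,N')=(N_j,N'_j)$. With $\alpha=\alpha_j$ and $\gamma=\alpha_{j+1}$, this follows from the formula
$$\dim_{\mathbb F_p}\frac{N'}{N'\cap pN}=\#\{\beta\in[\alpha,\gamma):\beta\text{ discrete}\}+\sum_{\alpha<\beta<\gamma}\dim_{\mathbb F_p} Q_\beta[p].\tag{1}$$

To prove (1), put $Z=N'/pN'$. Axiom (S4), with $n=p$, assigns a value $\sigma\in[\alpha,\gamma)$ to each nonzero element of $Z$. Let $Z_{\le\beta}$ and $Z_{<\beta}$ be the subspaces formed by $0$ and the elements of value $\le\beta$ and $<\beta$ respectively. For $\beta\in[\alpha,\gamma)$, the map $\pi_\beta$ embeds $Z_{\le\beta}/Z_{<\beta}$ in $B_\beta/pB_\beta$.

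If $\beta$ is discrete, the image is $(R_\beta+pB_\beta)/pB_\beta\cong\mathbb Z/p$. Otherwise it is $(B_\beta\cap pE_\beta)/pB_\beta\cong Q_\beta[p]$. Here one inclusion is (S4). For the other, given $pe\in B_\beta$, change $e$ by an element of $B_\beta$ so that $\pi_\gamma e=0$, and lift $pe$ to $B_\alpha$.

Finally, $(N'\cap pN)/pN'$ is zero if $\alpha$ is discrete, and is $Z_{\le\alpha}$ otherwise. So the right side of (1) is the sum of the dimensions of the graded pieces of $N'/(N'\cap pN)$. If this sum is infinite, so is the dimension. If it is finite, only finitely many values occur, and equality follows. ∎

## 4. Relative quantifier elimination

The shape of the next theorem follows [Gu] and [CH].

Let $1_\xi$ be the least positive element of $E_\xi$ if $\xi$ is discrete, and $0$ otherwise. A *term at $\xi$* is an expression $t=k1_\xi+\sum k_i\pi_\xi x_i$ with integer coefficients. It is defined when its variables have level at most $\xi$. The *atoms* are:

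* level atoms $\ell(x)=\xi$;
* equations $t=0$;
* congruences $t\in n(mE_\xi+B_\xi)$, with $n\ge1$ and $m\ge0$;
* order atoms "$\xi$ is a jump and $t\in R_\xi^{>0}$".

An atom with an undefined term is false. A formula is *reduced* if it is built from atoms and spine formulas using connectives and quantifiers over $C$ only.

**Theorem 4.1.** *In the theory of cut systems, every formula is equivalent to a reduced formula.*

**Lemma 4.2.** *A reduced formula $\varphi(\bar x,\bar\beta)$ is equivalent to a finite disjunction of formulas*
$$\exists\bar\alpha\,\big(\theta(\bar\alpha,\bar\beta)\wedge\psi(\bar x,\bar\alpha)\big),$$
*where $\theta$ is a spine formula and $\psi$ is a conjunction of atoms and negated congruences.*

*Proof.* For each atom $A(\bar x,\xi)$ we give finitely many *cases* $\theta(\bar\alpha)\wedge\psi(\bar x,\bar\alpha)$ of the stated form with two properties. Every $\bar x$ satisfies some case for some $\bar\alpha$. In each case, $A(\bar x,\xi)$ is equivalent, for all $\xi$, to a fixed spine formula in $\xi,\bar\alpha$. The lemma follows by choosing a case for each atom of $\varphi$ and substituting.

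Every case records the levels of the variables. This settles level atoms. For the other atoms, let $\lambda$ be the largest level of a variable in $t$, or $0$ if there is none. The atom is false for $\xi<\lambda$. For $\xi\ge\lambda$ we have $t=\pi_\xi u+k1_\xi$, where $u=\sum k_i\pi_\lambda x_i$. Note that the truth of an atom with term $k1_\xi$ depends only on whether $\xi$ is discrete.

*Equations and order atoms.* One case is $u=0$, and then $t=k1_\xi$. Otherwise (S2) gives a jump $\nu\ge\lambda$ with $\pm\pi_\nu u\in R_\nu^{>0}$. Record this, and record whether $\pi_\nu u+k1_\nu$ is zero, positive or negative in $R_\nu$. Each alternative is an atom. This decides $A$ at $\xi=\nu$. For $\xi>\nu$ we have $t=k1_\xi$. For $\lambda\le\xi<\nu$ the atom is false, since $\pi_\nu t\ne0$.

*Congruences.* One case is $u\in nB_\lambda$, and then we may replace $t$ by $k1_\xi$. Otherwise, by (S3) and (S4), there is $\sigma\ge\lambda$ such that either

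* $\pi_\sigma u\in nE_\sigma$ and $\pi_\sigma u\notin nB_\sigma$; or
* $\sigma$ is discrete and $\pi_\sigma u-j1_\sigma\in nB_\sigma$ for some $0<j<n$.

Record one of these, and the truth value of $A$ at $\sigma$. Either alternative implies that $\pi_\sigma u\notin nB_\sigma$ and that $\pi_\xi u\in nB_\xi$ for $\xi>\sigma$. So $A$ is false below $\sigma$, and above $\sigma$ we may replace $t$ by $k1_\xi$. ∎

*Proof of Theorem 4.1.* The basic relations are equivalent to reduced formulas; for the order, use (S2). By Lemma 4.2 it suffices to treat $\theta\wedge\exists x\,\psi(x,\bar y,\bar\alpha)$.

By adding existentially quantified chain variables and splitting into cases, we may assume the following. The formula $\theta$ says that $\alpha_0<\dots<\alpha_r=\infty$ and specifies which $\alpha_j$ are discrete. It says that $\alpha_{j+1}=\alpha_j^+$ whenever an order atom occurs at $\alpha_j$. The formula $\psi$ specifies the levels of all element variables, and all its terms are defined. Let $\lambda$ be the level of $x$. Below, $a,a_i,b_j$ denote terms without $x$.

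We first remove $x$ from the order atoms. An equation $k\pi_\mu x=a$ with $k>0$ allows us to do so at every level $\beta\ge\mu$: multiply the term of the order atom by $k$ and substitute $\pi_\beta a$ for $k\pi_\beta x$.

Let $\nu$ be the least level of an order atom involving $x$. That atom implies an equation involving $x$ at $\nu^+$, so we can remove $x$ from the higher order atoms. If $\psi$ contains an equation involving $x$ at a level $\le\nu$, we can remove it from all of them. Assume there is no such equation. After scaling, the remaining order atoms involving $x$ are
$$k\pi_\nu x-a_i\in R_\nu^{>0},\qquad b_j-k\pi_\nu x\in R_\nu^{>0},$$
with a common $k>0$. Let $\psi_0$ result from $\psi$ by replacing them with their consequences
$$k\pi_{\nu^+}x=\pi_{\nu^+}a_i,\qquad k\pi_{\nu^+}x=\pi_{\nu^+}b_j.$$

Let $d$ be the product of the numbers $n$ in the congruences and negated congruences. The solution set of $\psi_0$ is invariant under $d(B_\lambda\cap\ker\pi_{\nu^+})$. Hence, given a solution $x$ of $\psi_0$, the elements $a_i$, $b_j$ and $k\pi_\nu x$ lie in one coset of $R_\nu$, and we can move $k\pi_\nu x$ by any element of $kd(R_\nu\cap B_\nu)$.

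If $\nu$ is not discrete, this subgroup is dense in $R_\nu$. Thus $\exists x\,\psi$ is equivalent to
$$\exists x\,\psi_0\ \wedge\ \bigwedge_{i,j}b_j-a_i\in R_\nu^{>0}.$$
If $\nu$ is discrete, any $kd$ consecutive elements of $R_\nu$ represent all cosets of $kdR_\nu$. Thus $\exists x\,\psi$ is equivalent to
$$\Big(\exists x\,\psi_0\wedge\bigwedge_{i,j}b_j-a_i-kd1_\nu\in R_\nu^{>0}\Big)\ \vee\ \bigvee_i\bigvee_{h=1}^{kd}\exists x\,\big(\psi\wedge k\pi_\nu x=a_i+h1_\nu\big).$$
In the last disjuncts, the new equation removes $x$ from the order atoms.

Now $x$ ranges over $E_\lambda$ and occurs only in equations, congruences and negated congruences. The quantified part is a formula of $\mathbf A(\bar\alpha)$ in the parameters $\bar y$ and $1_{\alpha_j}$. Apply Proposition 3.2. The resulting conditions are atoms, because $\pi_\beta1_\alpha=0$ for $\beta>\alpha$. ∎

**Corollary 4.3.** *From an $\mathcal L$-sentence $\varphi$ one can compute a spine sentence $\theta$ such that a model $M$ of $T$ satisfies $\varphi$ if and only if the spine of $\mathcal S(M)$ satisfies $\theta$.*

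*Proof.* Translate $\varphi$ by Proposition 2.2 and apply Theorem 4.1. A reduced sentence contains no element variables, so it is equivalent to a spine sentence. One can find this sentence by enumerating proofs from the axioms of cut systems. ∎

Theorem B follows, since $\operatorname{Sp}(G)$ is also uniformly interpretable in $\operatorname{Cut}(G)$.

## 5. Prescribing the defects: proof of Theorem C

Let $C$, $D$ and $Q_\alpha$ be as in Theorem C, and let $I$ be the set of jumps. By tameness, each right limit of a set $X$ is the infimum of a strictly decreasing $\omega$-sequence in $X$.

Let $V$ be the Hahn product of copies of $\mathbb R$ over $I$. Its elements are the functions $I\to\mathbb R$ whose support is *reverse well-ordered*, meaning that every nonempty subset has a maximum. The sign of a nonzero element is its sign at the maximum of its support. Write $e_\nu$ for the unit vectors, and $V_\alpha$ for the subgroup of elements supported strictly below $\alpha$. For nonempty $S\subseteq C$,
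$$V_{\sup S}=\bigcup_{\beta\in S}V_\beta.\tag{2}$$
For $G\le V$ and $\alpha<\infty$ put
$$\overline G^\alpha=\bigcap_{\beta>\alpha}(G+V_\beta).$$
Put $Q'_\alpha=\mathbb R/\mathbb Z$ for $\alpha\in D$, and $Q'_\alpha=Q_\alpha$ otherwise. We will construct $G$ with $\overline G^\alpha/(G+V_\alpha)\cong Q'_\alpha$ for all $\alpha<\infty$.

### 5.1. Approximations

An *approximation* is a subgroup $G\le V$ together with surjective homomorphisms $f_\alpha:A_\alpha\to Q'_\alpha$, for $\alpha<\infty$, such that
$$G+V_\alpha\le\ker f_\alpha\le A_\alpha\le\overline G^\alpha$$
and both $\ker f_\alpha/(G+V_\alpha)$ and $\overline G^\alpha/A_\alpha$ are torsion-free. Order approximations by inclusion of the groups $G$ and extension of the maps.

**Lemma 5.1.** *Every approximation extends to one with $A_\alpha=\overline G^\alpha$ and $\ker f_\alpha=G+V_\alpha$ for all $\alpha<\infty$.*

*Proof.* We first show that if $(G',f')$ extends $(G,f)$ and $n\ge1$, then
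$$x\in G'+V_\beta\ \text{ and }\ nx\in G+V_\beta\quad\Longrightarrow\quad x\in G+V_\beta.\tag{3}$$
Otherwise (2) gives a largest $\sigma\ge\beta$ with $x\notin G+V_\sigma$, and $\sigma<\infty$. Then $x\in\overline G^\sigma$ and $nx\in A_\sigma$, so $x\in A_\sigma$. Moreover $f_\sigma(x)=f'_\sigma(x)=0$. Since $\ker f_\sigma/(G+V_\sigma)$ is torsion-free, $x\in G+V_\sigma$, a contradiction.

Next, the union $(G,f)$ of a nonempty chain of approximations $(G_i,f_i)$ is an approximation. Only the torsion-freeness of $\overline G^\alpha/A_\alpha$ needs proof. Let $x\in\overline G^\alpha$ and $nx\in A_{i,\alpha}$. For each $\beta>\alpha$ we have $nx\in G_i+V_\beta$, and $x\in G_j+V_\beta$ for some $j\ge i$. By (3), $x\in\overline{G_i}^\alpha$. Hence $x\in A_{i,\alpha}$.

By Zorn's lemma, take a maximal approximation $(G,f)$ above the given one, and fix $\alpha<\infty$. By (F2), extend $f_\alpha$ to $f'_\alpha:\overline G^\alpha\to Q'_\alpha$. Let $K=\ker f'_\alpha$ and $H=G\cap V_\alpha$. The divisible subgroup $V_\alpha/H$ of $K/H$ has a complement $G'/H$ containing $G/H$. Thus
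$$G\le G',\qquad G'+V_\alpha=K,\qquad G'\cap V_\alpha=H.$$
We make $G'$ into an approximation.

For $\beta>\alpha$ we have $G'+V_\beta=G+V_\beta$. So we can keep $f_\beta$ for $\beta>\alpha$ and use $f'_\alpha$ at $\alpha$.

For $\gamma<\alpha$, put $Z=\bigcap_{\gamma<\beta\le\alpha}(H+V_\beta)$. Then $\overline G^\gamma=G+Z$ and $\overline{G'}^\gamma=G'+Z$. The natural map
$$\overline G^\gamma/(G+V_\gamma)\longrightarrow\overline{G'}^\gamma/(G'+V_\gamma)$$
is an isomorphism, since both sides are $Z/(H+V_\gamma)$. So we can extend $f_\gamma$ to $A_\gamma+G'$ by making it zero on $G'$, and the required properties persist.

Maximality now gives $f_\alpha=f'_\alpha$ and $G=G'$. ∎

### 5.2. A starting group

We need a group whose defects have little torsion but map onto the $Q_\alpha$. The difficulty is that, by (A3)$_p$, torsion at one point can force torsion at points just above it, and so on indefinitely.

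For a prime $p$, let $X_p$ be the set of $y$ such that $Q_y[p]\ne0$ and $[y,\gamma)\cap D=\emptyset$ for some $\gamma>y$. By (A1),
$$\text{if }y\in X_p\text{ and }y<\beta,\text{ then }[y,\beta)\text{ meets }I\setminus D.\tag{4}$$
Call $y\in X_p$ *hard* (for $p$) if $pQ_y\ne Q_y$. A hard point is a right limit of $X_p$, by (A3)$_p$. If $y\in X_p$ is not hard, then $Q_y$ contains the Prüfer group $\mathbb Z(p^\infty)$.

A *$p$-ladder* is a sequence $F_0\subseteq F_1\subseteq\cdots$ of nonempty reverse well-ordered subsets of $X_p$ such that every hard point of $F_m$ is a right limit of $F_{m+1}$.

Every open interval $O$ meeting $X_p$ contains a $p$-ladder. Start with a singleton $F_0$. For each hard $y\in F_m$ that is not already a right limit of $F_m$, add a decreasing $\omega$-sequence in $O\cap X_p$ with infimum $y$, lying below all points of $F_m$ greater than $y$. The resulting set $F_{m+1}$ is reverse well-ordered, since it maps monotonically onto $F_m$ with reverse well-ordered fibres.

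For each $p$, choose a maximal family of $p$-ladders whose unions are pairwise disjoint. Every open interval meeting $X_p$ then meets one of them. Index all the chosen ladders, for all primes, by a set $J$. We have $|J|\le\mathfrak c$.

Let $U=\bigoplus_{\nu\in I\setminus D}\mathbb Qe_\nu$, and put $\Sigma_y(x)=\sum_{\nu\ge y}x(\nu)$ for $x\in U$. For a ladder $i=(F_m)_m$ with prime $p$ and union $Y_i$, define
$$\Lambda_{i,y}=p^{-\min\{m\,:\,y\in F_m\}}\,\mathbb Z_{(p)}\qquad(y\in Y_i),$$
$$P_i=\{x\in U:\Sigma_y(x)\in\Lambda_{i,y}\text{ for all }y\in Y_i\}.$$
Here $\mathbb Z_{(p)}$ is the group of rationals with denominator prime to $p$.

**Lemma 5.2.** *An element $x\in U$ lies in $P_i+V_\beta$ if and only if $\Sigma_y(x)\in\Lambda_{i,y}$ for all $y\in Y_i$ with $y\ge\beta$.*

*Proof.* Necessity is clear. For sufficiency, delete the coordinates of $x$ below $\beta$. Then $\Sigma_y(x)$ has a constant value $s$ for $y\le\beta$. The points $y$ where the condition fails all lie in a single $F_m$. If there are any, let $z<\beta$ be the largest. By (4), choose $\nu\in[z,\beta)\cap(I\setminus D)$. Then $x-se_\nu\in P_i$. ∎

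Choose reals $r_i$ $(i\in J)$ which, together with $1$, are $\mathbb Q$-linearly independent and span a subspace of codimension $\mathfrak c$. Define subgroups of $V$ by
$$G_0=\Big(\bigoplus_{\nu\in D}\mathbb Ze_\nu\Big)\oplus U\oplus\bigoplus_{i\in J}r_iP_i,$$
$$W=\mathbb QG_0=\Big(\bigoplus_{\nu\in I}\mathbb Qe_\nu\Big)\oplus\bigoplus_{i\in J}r_iU.$$
An element of $W$ has finite support, and it lies in $V_\beta$ exactly when all its components do. If the $i$-th component of $x\in W$ is $r_ix_i$, put $\Sigma_{i,y}(x)=\Sigma_y(x_i)$. Extend $\Sigma_{i,y}$ to $W+V_y$ by zero on $V_y$.

Let $\Gamma_\alpha=\overline{G_0}^\alpha/(G_0+V_\alpha)$. Its torsion subgroup $t\Gamma_\alpha$ is the image of $W\cap\overline{G_0}^\alpha$.

**Lemma 5.3.** *Let $\alpha\notin D\cup\{\infty\}$. Then:*

1. *$t\Gamma_\alpha$ embeds in $Q_\alpha$;*
2. *$|\Gamma_\alpha/t\Gamma_\alpha|\ge\mathfrak c$;*
3. *if $pQ_\alpha\ne Q_\alpha$, then $|\Gamma_\alpha/(t\Gamma_\alpha+p\Gamma_\alpha)|\ge\mathfrak c$.*

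*Proof.* (1) An element $x\in W\cap\overline{G_0}^\alpha$ satisfies all the conditions defining $G_0$ at points above $\alpha$. By Lemma 5.2, the maps $\Sigma_{i,\alpha}$ therefore embed $t\Gamma_\alpha$ in
$$\bigoplus_{i\,:\,\alpha\in Y_i}\mathbb Q/\Lambda_{i,\alpha}.$$
For each prime $p$ there is at most one summand, and it is isomorphic to $\mathbb Z(p^\infty)$. If $\alpha$ is not hard for $p$, this summand embeds in $Q_\alpha$.

Suppose $\alpha$ is hard for $p$, and that it first appears in $F_m$. Since $x$ has finite support and $\alpha$ is not a jump, $\Sigma_{i,\alpha}(x)=\Sigma_{i,y}(x)$ for some $y\in F_{m+1}$ above $\alpha$. Thus $\Sigma_{i,\alpha}(x)\in p^{-1}\Lambda_{i,\alpha}$. The image in this summand has order at most $p$, so it also embeds in $Q_\alpha$.

(2) If $\alpha$ is a jump, use the elements $re_\alpha$ with $r\in\mathbb R$, and the choice of the $r_i$.

Otherwise, take $\gamma_n\downarrow\alpha$. For any $g_n\in G_0\cap V_{\gamma_n}$ and any integers $c_n$, define $\sum c_ng_n$ coordinatewise above $\alpha$, and as zero elsewhere. Its support is finite above each $\beta>\alpha$, and it belongs to $\overline{G_0}^\alpha$. Taking the $g_n$ to be distinct unit vectors $e_\nu$ with $\nu>\alpha$ gives $\mathfrak c$ distinct classes modulo $W+V_\alpha$.

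(3) It suffices to find a surjective homomorphism $h:\overline{G_0}^\alpha\to\mathbb F_p^{\mathbb N}$ that kills $V_\alpha$ and has countable image on $W\cap\overline{G_0}^\alpha$. By (A3)$_p$, the point $\alpha$ is a right limit of $D$ or of $X_p$.

In the first case take $y_n\downarrow\alpha$ in $D$, and put $h(x)=(x(y_n)\bmod p)_n$. The sums $\sum c_ne_{y_n}$ show that $h$ is surjective. Elements of $W$ give sequences of finite support.

In the second case, let $\gamma>\alpha$. Choose a $p$-ladder $i\in J$ meeting $(\alpha,\gamma)$. Let $m$ be least such that $F_m$ meets this interval, and take $y$ in the intersection. By (4), take $\nu\in[y,\gamma)\cap(I\setminus D)$. By minimality of $m$ and Lemma 5.2, $p^{-m}e_\nu\in P_i+V_y$. Hence some $g\in G_0\cap V_\gamma$ satisfies $\Sigma_{i,y}(g)=p^{-m}\notin p\Lambda_{i,y}$.

Repeating this gives ladders $i_n$, points $y_n\downarrow\alpha$ and elements $g_n$, with $g_{n+1}\in V_{y_n}$. Define
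$$h_n(x)=\Sigma_{i_n,y_n}(x)\bmod p\Lambda_{i_n,y_n},$$
with values in $\Lambda_{i_n,y_n}/p\Lambda_{i_n,y_n}\cong\mathbb F_p$. We have $h_n(g_n)\ne0$, and $h_n(g_k)=0$ for $k>n$. So the sums $\sum c_ng_n$ show that $h=(h_n)_n$ is surjective.

For $x\in W\cap\overline{G_0}^\alpha$ we have $\Sigma_{i_n,y_n}(x)=\Sigma_{i_n,\alpha}(x)$ for all large $n$. Thus $h(x)$ is determined by finitely many of its entries and a finitely supported family of rationals indexed by the countable set $\{i_n:n\in\mathbb N\}$. There are only countably many possibilities. ∎

**Lemma 5.4.** *For $\alpha\notin D\cup\{\infty\}$ there is a surjective homomorphism $\Gamma_\alpha\to Q_\alpha$ that is injective on torsion.*

*Proof.* Drop the index $\alpha$, and let $\Pi$ be the finite set of primes with $pQ\ne Q$. Recursively choose $a_\xi\in\Gamma$, for $\xi<\mathfrak c$, that are linearly independent in $\mathbb Q\otimes\Gamma$ and in each $\Gamma/(t\Gamma+p\Gamma)$ with $p\in\Pi$. By Lemma 5.3, at each step we need only avoid finitely many subgroups of infinite index. By B. H. Neumann's covering lemma, such subgroups cannot cover $\Gamma$.

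Let $F$ be the free abelian group generated by the $a_\xi$. Define a map $t\Gamma\oplus F\to Q$ by an embedding on $t\Gamma$ and a surjection on $F$. The quotient $\Gamma/(t\Gamma\oplus F)$ has no $p$-torsion for $p\in\Pi$, and $Q$ is divisible by every other prime. By Zorn's lemma, extending one step of prime index at a time, the map extends to the preimage in $\Gamma$ of the torsion subgroup of this quotient. By (F2) it then extends to $\Gamma$. ∎

### 5.3. End of the proof

For $\alpha\in D$ define $f_\alpha(x)=x(\alpha)+\mathbb Z$ on $\overline{G_0}^\alpha$. This map is onto $\mathbb R/\mathbb Z$, with kernel $G_0+V_\alpha$. For the other $\alpha<\infty$, take $f_\alpha$ from Lemma 5.4. This is an approximation with $A_\alpha=\overline{G_0}^\alpha$. Let $G\supseteq G_0$ be given by Lemma 5.1.

Since $G$ contains all the $e_\nu$, its convex subgroups correspond to the initial segments of $I$. These are exactly the sets $\{\nu\in I:\nu<\alpha\}$. Indeed, a segment $S$ arises from $\alpha=\inf(I\setminus S)$, and $\alpha$ is unique by (A1). So $\alpha\mapsto H_\alpha=G\cap V_\alpha$ is an isomorphism onto the chain of convex subgroups.

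If $\alpha\in D$, then $re_\alpha\in G+V_\alpha=\ker f_\alpha$ exactly when $r\in\mathbb Z$. So $G/H_\alpha$ is discrete, and its defect is zero. The defect at $\infty$ is also zero.

If $\alpha\notin D\cup\{\infty\}$, then $G/H_\alpha$ has arbitrarily small positive elements in $V/V_\alpha$, so it is not discrete. Its closure in $V/V_\alpha$ is $\overline G^\alpha/V_\alpha$. For a jump this follows from $\mathbb Qe_\alpha\le G$. For a non-jump it holds because the groups $V_\beta/V_\alpha$, for $\beta>\alpha$, form a neighbourhood basis of zero. The group $V/V_\alpha$ is a Hahn product of copies of $\mathbb R$, and is therefore Cauchy complete. So this closure is $(G/H_\alpha)^c$, and the defect is
$$\overline G^\alpha/(G+V_\alpha)\cong Q_\alpha.$$
This proves Theorem C. ∎

## 6. Replacing definable completeness by completeness

In this section a *coloured chain* has constants for its two endpoints and a fixed finite set of unary predicates. We write $\equiv_n$ for agreement on sentences of quantifier rank at most $n$. The following lemma uses the condensation argument of Läuchli–Leonard [LL] and Doets [Do]. We include the proof because we need both tameness and effectivity.

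**Lemma 6.1.** *Given $n$, one can compute a sentence $\mathrm{DC}_n$, asserting that certain definable sets have suprema and infima, such that every coloured chain satisfying it is $\equiv_n$ to a tame one.*

*Proof.* For a sentence $\chi$, let $a\sim_\chi b$ mean that every closed subinterval of the closed interval between $a$ and $b$ satisfies $\chi$. Up to equivalence, the sentences of rank at most $n$ form a finite computable list. Let $\mathrm{DC}_n$ say that, for each such $\chi$ and each $a$, the set $\{b:a\sim_\chi b\}$ has a supremum and an infimum.

Let $C\models\mathrm{DC}_n$. We may assume that $C$ is countable. Call a coloured chain *good* if it is $\equiv_n$ to a tame one. Goodness is expressed by some $\chi$ of rank at most $n$. Write $\sim$ for $\sim_\chi$.

By Ehrenfeucht–Fraïssé games, $\equiv_n$ is preserved by ordered sums, also when corresponding endpoints of the summands are deleted. Hence gluing two good intervals gives a good interval, and $\sim$ is an equivalence relation with convex classes.

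Each class $K$ contains its supremum $b$. Otherwise, for any $c\in K$, take a cofinal sequence $c=c_0<c_1<\cdots$ in $K$. Then $[c,b]=\sum_i[c_i,c_{i+1})+\{b\}$ is good, so $c\sim b$, a contradiction. Similarly $K$ contains its infimum. So the classes are good closed intervals. No two are adjacent, since two-element chains are good.

Suppose there is more than one class. Then $C/{\sim}$ is dense. Choose a nonempty open interval $O$ of it in which the set $\Theta$ of $\equiv_n$-types of classes is minimal. Each type in $\Theta$ occurs densely in $O$. If $c<d$ lie in distinct classes of $O$, a back-and-forth argument gives
$$[c,d]\equiv_n C'+\sum_{t\in\mathbb R}C_t+C''.$$
Here $C'$ and $C''$ are tame replacements for the two end pieces, and the $C_t$ are tame chains with types in $\Theta$, each type occurring densely. The right side is tame. It follows that $c\sim d$, a contradiction. So $C$ is a single class, and is good. ∎

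## 7. Proof of Theorem A

Let $\varphi$ be an $\mathcal L$-sentence, and compute $\theta$ by Corollary 4.3. Let $\mathcal X$ be the finite set of group sentences occurring in the predicates of $\theta$. By (F4) we may assume that they are basic Szmielew sentences. Let $\Pi$ be the finite set of primes they involve, including the prime factors of $n$ in sentences $nQ=0$. Add to $\mathcal X$ the sentence $Q=0$, and the sentences $pQ=Q$ and $Q[p]=0$ for $p\in\Pi$.

Every group $Q$ agrees on $\mathcal X$ with a cotorsion group of size at most $\mathfrak c$ that is divisible by all primes outside $\Pi$. To see this, keep $Q$ if it is killed by a product of powers of primes in $\Pi$. Otherwise replace it by
$$\big(Q\otimes\mathbb Z[1/q:q\notin\Pi]\big)\oplus\mathbb Q.$$
This preserves the truth values of the sentences in $\mathcal X$. Then take a nonprincipal ultrapower over $\mathbb N$ of a countable elementary subgroup. It is $\aleph_1$-saturated, and hence cotorsion.

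Let $\mathrm{Adm}$ be the sentence expressing (A1), (A2), the conditions (A3)$_p$ for $p\in\Pi$, and that the $\mathcal X$-predicates at each point are those of some group. It is computable by (F4). Let $n$ be the quantifier rank of $\theta\wedge\mathrm{Adm}$. We claim that the following are equivalent:

1. $\operatorname{Cut}(G)\models\varphi$ for some $G$;
2. $\varphi$ is consistent with $T$;
3. some coloured chain satisfies $\theta\wedge\mathrm{Adm}\wedge\mathrm{DC}_n$.

The implication (1)⇒(2) is clear. The implication (2)⇒(3) follows from Proposition 2.2, Lemma 2.3 and Corollary 4.3.

Assume (3). By Lemma 6.1, some tame coloured chain satisfies $\theta\wedge\mathrm{Adm}$. At each point $\alpha$ choose a cotorsion group $Q_\alpha$ as above with the prescribed $\mathcal X$-predicates. For $p\notin\Pi$, condition (A3)$_p$ holds vacuously. Theorem C gives a group $G$ with $\operatorname{Sp}(G)\models\theta$. By Theorem B, $\operatorname{Cut}(G)\models\varphi$.

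The equivalence of (1) and (2) shows that $T$ axiomatises the theory of cuts. Condition (3) is decidable by (F5), so $T$ is decidable.

It remains to show that $T$ is not finitely axiomatisable. For a nonzero densely ordered group $G$, let $M(G)$ be the substructure of $\operatorname{Cut}(G)$ consisting of $\emptyset$, $G$, and the cuts $G^{<a}$ and $G^{\le a}$ for $a\in G$. By Lemma 2.1, $M(\mathbb Z_{(p)})$ is not a model of $T$, since it omits the definable cut $\{g:pg<1\}$. A nonprincipal ultraproduct of these structures over the primes is $M(G)$ with $G$ divisible. This structure is interpretable in $G$, and by o-minimality it contains every cut definable in $G$. So it satisfies $T$. The non-models of $T$ are therefore not closed under ultraproducts, and $T$ is not finitely axiomatisable. ∎

**Corollary 7.1.** *The universal theory of doms is decidable.*

*Proof.* By [FM, §5], a universal sentence holds in all doms if and only if it holds in every $\operatorname{Cut}(G)$ and every $\widetilde G$. The structure $\widetilde G$ is uniformly interpretable in $\operatorname{Cut}(G)$. Apply Theorem A. ∎

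**Corollary 7.2.** *The first-order theory of the multiplicative monoids of ideals of valuation domains, ordered by inclusion, is decidable.*

*Proof.* If the valuation $v$ has value group $G$, the map $\mathfrak a\mapsto\{-v(a):0\ne a\in\mathfrak a\}$ identifies this ordered monoid with $\{X\in\operatorname{Cut}(G):X\le0\}$. Every ordered group is a value group. Apply Theorem A. ∎

## References

[CH] R. Cluckers and I. Halupczok, Quantifier elimination in ordered abelian groups, *Confluentes Math.* 3 (2011), 587–615.

[Do] K. Doets, Monadic $\Pi^1_1$-theories of $\Pi^1_1$-properties, *Notre Dame J. Formal Logic* 30 (1989), 224–240.

[FM] A. Fornasiero and M. Mamino, Arithmetic of Dedekind cuts of ordered Abelian groups, *Ann. Pure Appl. Logic* 156 (2008), 210–244; arXiv:math/0612235.

[F63] L. Fuchs, *Partially Ordered Algebraic Systems*, Pergamon Press, 1963.

[F70] L. Fuchs, *Infinite Abelian Groups*, Vol. I, Academic Press, 1970.

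[Gu] Y. Gurevich, Expanded theory of ordered abelian groups, *Ann. Math. Logic* 12 (1977), 193–228.

[Je] S. Jenei, Group representation for even and odd involutive commutative residuated chains, arXiv:1910.01404.

[KK] G. T. Kozlov and A. I. Kokorin, An elementary theory of torsion-free abelian groups with a predicate that distinguishes a subgroup, *Algebra i Logika* 8 (1969), 320–334.

[Ku] F.-V. Kuhlmann and K. Kuhlmann, Arithmetic of cuts in ordered abelian groups and of ideals over valuation rings, arXiv:2406.10545.

[LL] H. Läuchli and J. Leonard, On the elementary theory of linear order, *Fund. Math.* 59 (1966), 109–116.

[Pr] M. Prest, *Model Theory and Modules*, Cambridge University Press, 1988.

[Ra] M. O. Rabin, Decidability of second-order theories and automata on infinite trees, *Trans. Amer. Math. Soc.* 141 (1969), 1–35.

[Sz] W. Szmielew, Elementary properties of Abelian groups, *Fund. Math.* 41 (1955), 203–271.
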